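\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\Rp}{\mathbb{R}_{>0}}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\st}{{}^{*}}
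\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[The real field with a group of complex numbers]{Open cores of the real field expanded with a finite rank group of complex numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the expansions of the real field by a finite rank subgroup $\Gamma$ of $\CC^\times$. The integers are definable exactly when $\Gamma$ is discrete and has infinitely many arguments. Otherwise the open core is the real field, its expansion by a cyclic group, or its expansion by a logarithmic spiral, and we determine which. The result is unconditional unless the identity component of the closure of $\Gamma$ is one of countably many spirals; for those we assume Schanuel's conjecture. We prove a corresponding theorem for all finitely generated virtually abelian linear groups.
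\end{abstract}

\subjclass[2020]{Primary 03C64; Secondary 03C60, 11U09, 11J81}
\keywords{Real field, multiplicative group, open core, logarithmic spiral, Mordell--Lang property}

\maketitle

\section{Introduction}

This paper is about the structure $(\Rb,\Gamma)$, where $\Rb$ is the real field and $\Gamma$ is a subgroup of $\CC^\times$, or of $(\CC^\times)^n$, of finite rank; that is, $\Gamma\otimes\QQ$ is finite dimensional. We ask when this structure defines $\ZZ$, and hence every projective set. When it does not, we ask for its \emph{open core}, the structure generated by its closed definable sets.

Two lines of work meet in this problem. The first treats discrete groups. Van den Dries \cite{vdD} showed that $(\Rb,2^\ZZ)$ is tame. Hieronymi \cite{H1} showed that $(\Rb,2^\ZZ,3^\ZZ)$ defines $\ZZ$, and he classified the expansions by a \emph{cyclic} subgroup of $\CC^\times$. Hieronymi, Walsberg and Xu \cite{HWX} proved that the expansion by an infinite \emph{discrete} subgroup of $\mathrm{GL}_n(\CC)$ either defines $\ZZ$ or is interdefinable with some $(\Rb,\lambda^\ZZ)$.

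The second line treats dense groups in dimension one. Dense finite rank subgroups of $\Rp$ were studied by van den Dries and G\"unayd\i n \cite{DG}, and those of the unit circle $\Sc$ by Belegradek and Zilber \cite{BZ}. Such groups give no new closed sets; see also \cite{BEG,BH}. G\"unayd\i n \cite{G} treated $(\Rb,2^\ZZ,2^\ZZ3^\ZZ)$.

The problem of passing from cyclic groups to arbitrary finite rank subgroups of $\CC^\times$ was taken up by Caulfield, whose work is the closest to ours. The paper \cite{C1} treats products of a cyclic group of positive reals with a subgroup of $\Sc$, and shows that Hieronymi's list of cases is already incomplete for two generators. The thesis \cite{C2} also studies groups generated by a complex number and a positive real number. To our knowledge the general case has remained open.

To describe our answer, write
\[ S_\omega=\{e^{(1+i\omega)t}:t\in\RR\}\qquad(\omega\in\RR\setminus\{0\}) \]
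for a logarithmic spiral, and let $\Gamma\le\CC^\times$ have finite rank.
\begin{itemize}
\item If $\Gamma$ is discrete and $\{z/|z|:z\in\Gamma\}$ is infinite, then $\ZZ$ is definable.
\item If the closure of $\Gamma$ has identity component $S_\omega$, then the open core is $(\Rb,S_\omega)$.
\item In every other case the open core is $(\Rb,\lambda^\ZZ)$ when one of the groups $\Gamma\cap\Rp$ and $\{|z|:z\in\Gamma\}$ equals $\lambda^\ZZ$ with $\lambda>1$, and it is $\Rb$ when neither is infinite cyclic.
\end{itemize}
For finite rank subgroups of $(\CC^\times)^n$, and for finitely generated virtually abelian linear groups, just one more kind of open core appears. It is the expansion $\RR^K$ of $\Rb$ by the power functions $x\mapsto x^\tau$ on $\Rp$, with $\tau$ ranging over a subfield $K$ of $\RR$.

One part of this is conditional. When a spiral or an irrational power function is definable, we need a transcendence inequality for its exponent. For spirals the inequality is known for all but countably many $\omega$, and in general it follows from Schanuel's conjecture. We have not been able to remove it. All other cases are unconditional, and they include every dense finite rank subgroup of $\CC^\times$.

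The proposition below shows the obstruction to tameness. Our aim is to prove that, for subgroups of $(\CC^\times)^n$, there is no other.

\begin{fact}[{\cite[Theorem 1.1]{H1}}]\label{fact-H}
If $D\subseteq\RR$ is closed and discrete and $h:D^m\to\RR$ has somewhere dense image, then $(\Rb,h)$ defines $\ZZ$.
\end{fact}

\begin{prop}\label{prop-discrete}
Let $\cM$ be an expansion of $\Rb$ which does not define $\ZZ$. Then every discrete definable subgroup $Z$ of $\Rp^k\times\Sc^l$ has discrete coordinate projections. Moreover, any two definable infinite cyclic subgroups of $\Rp$ are commensurable.
\end{prop}

\begin{proof}
Embed $\Rp^k\times\Sc^l$ as a closed semialgebraic subset of a Euclidean space. Since $Z$ is countable, the distance to a suitable point is injective on $Z$, and its image is closed and discrete. By Fact \ref{fact-H}, no definable function on $Z$ has somewhere dense image. A non-discrete subgroup of $\Rp$ or $\Sc$ is dense, and this gives the first claim. For the second, apply multiplication to the Cartesian product of the two groups.
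\end{proof}

The proof of the Main Theorem, which is stated at the end of Section \ref{sec-field}, goes as follows.
\begin{itemize}
\item[Step 1.] If $\ZZ$ is not definable, all closed definable subgroups have a simple form (Lemma \ref{lem-regular}).
\item[Step 2.] We isolate a density condition on the subgroups obtained from $\Gamma$ by monomial equations, and check it for subgroups of $\CC^\times$ (Section \ref{sec-group}).
\item[Step 3.] We show that nonstandard elements of $\Gamma$ satisfy no relations beyond the monomial ones (Theorem \ref{thm-indep}).
\item[Step 4.] The remaining conditions on such elements are open, so density allows us to satisfy them (Lemma \ref{lem-approx}). This determines the open core (Theorem \ref{thm-core}).
\end{itemize}

\begin{convention}\hfil
\begin{itemize}
\item[(1)] We identify $\CC$ with $\RR^2$, and $\CC^\times$ with $\Rp\times\Sc$. Every expansion of $\Rb$ has constants for all real numbers, and interdefinable structures are identified.
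\item[(2)] For a group $H$, we write $H^r$ for a Cartesian power and $H^{[r]}$ for the group of $r$-th powers. The closure of $H$ is $\overline H$, and the identity component of a closed group $C$ is $C^0$.
\end{itemize}
\end{convention}

\subsection*{A note on earlier techniques.}
Combining a Mordell--Lang theorem with a back-and-forth argument is the method of \cite{DG,BZ,G,C1}. Deducing the open core from the density of types is the idea of Boxall and Hieronymi \cite{BH}. Hieronymi \cite{H2} used a Schanuel condition to treat an irrational power function together with a dense subgroup of $\Rp$. Lemma \ref{lem-uniform} is a version of a uniformity argument of Zilber \cite{Z}; we prove the form we need.

\section{Describing closed subgroups}\label{sec-closed}

We first list the structures that will occur as open cores.

\begin{dfn}
A \emph{base} is a structure $\cB=(\cR,\Delta)$, together with a field $K\subseteq\RR$, of one of the following kinds.
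\begin{itemize}
\item[(B1)] $\cR=\RR^K$ and $\Delta=\{1\}$. For $K=\QQ$ this is $\Rb$.
\item[(B2)] $\cR=\Rb$, $K=\QQ$, and $\Delta=\lambda^\ZZ$ with $\lambda>1$.
\item[(B3)] $\cR$ is the expansion of $\Rb$ by the restriction of $x\mapsto x^{i\omega}$ to $[1,2]$, $K=\QQ$, and $\Delta=e^{2\pi\ZZ/\omega}$.
\end{itemize}
The \emph{exponent field} $\KK$ of $\cB$ is $K$ in the first two cases and $\QQ(i\omega)$ in the third.
\end{dfn}

In case (B3), $\cB$ is $(\Rb,S_\omega)$, because $x\mapsto x^{i\omega}$ is a homomorphism with kernel $\Delta$. The structure $\cR$ is always o-minimal and polynomially bounded \cite{M1}, and $\cB$ does not define $\ZZ$ \cite[Theorem 3.4.2]{M2}. Each base is its own open core. As $\ZZ$ is closed, a structure whose open core is a base does not define $\ZZ$.

The following notions are relative to a fixed base.

\begin{dfn}\hfil
\begin{itemize}
\item[(1)] An \emph{ambient group} is a group $\GG=\Rp^k\times\Sc^l$. In case (B3) we allow only $l=0$.
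\item[(2)] A \emph{morphism} of ambient groups is a monomial map given by a matrix over $K$ on the factors $\Rp$ and by an integer matrix on the factors $\Sc$. A \emph{character} is a morphism to $\Rp$ or to $\Sc$. A subgroup is \emph{linear} if it is the image of a morphism.
\item[(3)] A point of $\GG$ is \emph{special} if some positive integer power of it lies in $\Delta^k\times\{1\}$.
\item[(4)] A subgroup is \emph{regular} if it has the form $LZ$, where $L$ is linear and $Z$ is a finitely generated group of special points.
\end{itemize}
\end{dfn}

By linear algebra, the linear subgroups are exactly the connected kernels of surjective morphisms. The kernel of any morphism is the product of a linear group and a finite group. Morphisms preserve special points, and a special point in the image of a morphism has a special preimage. Here we use that $\Delta$ is trivial when $K\ne\QQ$.

\begin{lem}\label{lem-basic}\hfil
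\begin{itemize}
\item[(1)] A regular group $LZ$ is closed, with identity component $L$. If $\pi$ is a surjective morphism with kernel $L$, then every subgroup of $\pi(LZ)$ is definable in $\cB$.
\item[(2)] Products of regular groups, and their images under morphisms, are regular. If $\psi$ is a morphism and $C\subseteq\im\psi$ is regular, then $\psi^{-1}(C)$ is regular.
\item[(3)] A closed subgroup commensurable with a regular group is regular.
\end{itemize}
\end{lem}

\begin{proof}
The group $\pi(Z)$ is finitely generated and consists of special points, so $\pi(Z)^{[m]}\subseteq\Delta^{k'}\times\{1\}$ for some $m\geq1$. Hence it is discrete, and each of its subgroups is a finite union of cosets of the image of some $\Delta^s$ under a morphism. This proves (1). Part (2) follows from the remarks before the lemma.

For (3), a closed subgroup of finite index in $LZ$ contains $L$, so it is regular. Also, if $x^m\in LZ$, then $x$ is a special point times an element of $L$, because $L$ is divisible. Thus a finite extension of a regular group is regular.
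\end{proof}

Let $\cM$ be an expansion of $\Rb$ which does not define $\ZZ$. We choose a \emph{base of} $\cM$ as follows. If $\cM$ defines a spiral $S_\omega$, take (B3). If it defines no spiral but defines some $\lambda^\ZZ$ with $\lambda>1$, take (B2). Otherwise take (B1), with $K$ the field of all real $\tau$ for which $x\mapsto x^\tau$ is definable.

This base is a reduct of $\cM$. In all three cases, definability of $x\mapsto x^\tau$ implies $\tau\in K$. Indeed, if $\Delta$ is nontrivial, then its image under this map is commensurable with $\Delta$ by Proposition \ref{prop-discrete}.

\begin{lem}\label{lem-regular}
Let $\cM$ be as above. Then every closed definable subgroup $C$ of an ambient group is regular with respect to the base of $\cM$.
\end{lem}

\begin{proof}
After dividing by the largest linear subgroup of $C$, we may assume that $C$ contains no nontrivial linear subgroup. If $C$ is discrete, then it is finitely generated, and it consists of special points by Proposition \ref{prop-discrete}. So suppose that $\dim C>0$; we derive a contradiction.

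Choose a minimal set $I$ of coordinates such that the group $C_I$ of elements of $C$ supported on $I$ has positive dimension. By minimality $\dim C_I=1$, and
\[ C_I^0=\big\{\big((e^{a_\mu t})_\mu,(e^{ib_\nu t})_\nu\big):t\in\RR\big\} \]
with all $a_\mu,b_\nu$ nonzero, the indices ranging over $I$. If $I$ has only circle coordinates, then $C_I^0$ is a subtorus and hence linear, which is impossible. So we may assume that $a_1=1$.

The group $Z=\{x\in C_I:x_1=1\}$ is discrete and definable, and $C_I=C_I^0Z$. Choose $m$ with $Z^{[m]}\subseteq\Delta^k\times\{1\}$, and consider the definable group $C_I^{[m]}=C_I^0Z^{[m]}$. Its projection to the first coordinate and a circle coordinate $\nu\in I$ would be the graph of $x\mapsto x^{ib_\nu}$, which defines a spiral. But when $\cM$ defines a spiral, ambient groups have no circle coordinates. Hence $I$ has none.

The projection of $C_I^{[m]}$ to the coordinates $1$ and $\mu$ is
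\[ \{(x,x^{a_\mu}d):x>0,\ d\in\Delta_\mu\} \]
for a subgroup $\Delta_\mu$ of $\Delta$. If $\Delta_\mu$ is trivial, then $a_\mu\in K$. Otherwise $\{x:x^{a_\mu}\in\Delta_\mu\}$ is a definable infinite cyclic group, and so $a_\mu\in\QQ$ by Proposition \ref{prop-discrete}. Thus $C_I^0$ is linear, a contradiction.
\end{proof}

\section{Formulas of the group language}\label{sec-group}

Fix a base $\cB$ and a finite rank subgroup $\Gamma$ of an ambient group. Let $\cA$ be the structure with sorts $\Rp$ and $\Sc$, with their group operations, the maps $x\mapsto x^\tau$ on $\Rp$ for $\tau\in K$, and predicates for $\Gamma$ and $\Delta$. In case (B3) we omit the sort $\Sc$.

A \emph{pp-formula} is an existentially quantified conjunction of atomic $\cA$-formulas. Without parameters it defines a subgroup, called a \emph{pp-subgroup}. With parameters it defines the empty set or a coset of a pp-subgroup.

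\begin{fact}[{Baur--Monk elimination; see \cite[Appendix A.1]{Ho}}]\label{fact-BM}
Every formula is equivalent in $\cA$ to a Boolean combination of pp-formulas.
\end{fact}

Every pp-formula can be written as
\begin{equation}\label{eq-pp}
\exists w\ \exists\gamma\in\Gamma^r\times\Delta^s\quad \alpha(x)\beta(w)=\phi(\gamma),
\end{equation}
where $\alpha,\beta,\phi$ are morphisms. Dividing by $\im\beta$, we see that every pp-subgroup has the form $\psi^{-1}(\phi(\Gamma^r\times\Delta^s))$ for morphisms $\psi$ and $\phi$.

\begin{dfn}
The group $\Gamma$ satisfies the \emph{Kronecker condition} over $\cB$ if every pp-subgroup has regular closure.
\end{dfn}

\begin{lem}\label{lem-test}
The Kronecker condition holds if all groups
\[ P=(\Gamma^r\times\Delta^s)\cap\ker\chi, \]
with $\chi$ a morphism, have regular closure. If $\Delta$ is pp-definable from $\Gamma$, it is enough to consider $s=0$.
\end{lem}

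\begin{proof}
Let $H=\psi^{-1}(\phi(\Gamma^r\times\Delta^s))$, where we can take $s=0$ under the last assumption. Choose $\chi$ with kernel $\phi^{-1}(\im\psi)$. Then $H=\psi^{-1}(\phi(P))$. The group $\phi(\overline P)$ is regular, hence closed, so it is the closure of $\phi(P)$. Since $\psi$ is an open map onto its image, $\overline H=\psi^{-1}(\phi(\overline P))$. This is regular by Lemma \ref{lem-basic}.
\end{proof}

The next lemma checks the condition in the two situations needed for subgroups of $\CC^\times$.

\begin{lem}\label{lem-check}
Suppose that $K=\QQ$. The Kronecker condition holds in each of the following cases.
\begin{itemize}
\item[(1)] $\Gamma$ is a dense subgroup of $\Rp$.
\item[(2)] $\Gamma\le\CC^\times$, the group $\Delta$ is pp-definable from $\Gamma$, and both $\Gamma$ and $\Gamma\cap\Rp$ have regular closure.
\end{itemize}
\end{lem}

\begin{proof}
Let $P$ be as in Lemma \ref{lem-test}.

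For (1), put $L=\ker\chi\cap(\Rp^r\times\{1\})$. This is the image of a monomial map with integer exponents, so $P\cap L$ is dense in $L$. The quotient $P/(P\cap L)$ embeds in $\Delta^s$ and is therefore finitely generated. For $(\gamma,d)\in P$, linear algebra over $\QQ$ gives a special point $(\gamma',d)\in\ker\chi$, and the two points differ by an element of $L$. Hence $PL$ is regular and equals $\overline P$.

For (2), we have $s=0$, and $\ker\chi$ is given by an integer matrix $A$ acting on the moduli and an integer matrix $B$ acting on the arguments. Choose a basis of $\QQ^r$, consisting of integer vectors, which contains a basis of the row space of $A$ and a basis of the row space of $B$. It defines a surjective endomorphism $\theta$ of $(\CC^\times)^r$ with finite kernel. Then $\ker\chi$ is commensurable with $\theta^{-1}(T)$, where $T$ is a product of copies of $\CC^\times$, $\Rp$, $\Sc$ and $\{1\}$.

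A finite rank subgroup of $\CC^\times$ has finite quotient by its $m$-th powers for each $m\geq 1$. Hence $\Gamma^r$ has finite index in $\theta^{-1}(\Gamma^r)$. It follows that $P$ is commensurable with $\theta^{-1}(Q)$, where $Q=\Gamma^r\cap T$ is a product of copies of $\Gamma$, $\Gamma\cap\Rp$, $\Gamma\cap\Sc$ and $\{1\}$. Every closed subgroup of $\Sc$ is regular, so $\overline Q$ is regular. By Lemma \ref{lem-basic}, so is $\overline P$.
\end{proof}

We also need density to survive the removal of cosets. The proof is a local form of the usual proof of B.~H.~Neumann's covering lemma.

\begin{lem}\label{lem-dense}
Let $H,H_1,\dots,H_m$ be subgroups of an ambient group, let $L=(\overline H)^0$, and let $D=aH\setminus\bigcup_ja_jH_j$. Then $DL\subseteq\overline D$.
\end{lem}

\begin{proof}
By translation, it suffices to show that $L\subseteq\overline D$ when $1\in D$. The group $J=H\cap L$ is dense in $L$, because $L$ is open in $\overline H$. Each $a_jH_j\cap J$ is empty or is a nontrivial coset of $H_j\cap J$. Replace $J$ by its intersection with those groups $H_j\cap J$ that have finite index. As $L$ is connected, $J$ is still dense in $L$, and now only cosets of infinite index are removed from it. So we must show that finitely many cosets of infinite index in $J$ cannot cover $O\cap J$, for $O\subseteq L$ open and nonempty.

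If $J'\le J$ has infinite index and $V$ is an open neighbourhood of $1$ in $L$, then $V\cap J$ meets infinitely many cosets of $J'$. Otherwise $\overline{J'}$ has interior, so $J'$ is dense in $L$, and then every coset of $J'$ in $J$ meets $V$, a contradiction.

Now suppose that there is such a cover, and choose one using the least possible number of distinct subgroups. Let $J'$ be one of them, and suppose that $q$ of its cosets occur. Choose a nonempty open $O'$ and a neighbourhood $V$ with $O'V\subseteq O$. Take $h_0,\dots,h_q\in V\cap J$ in distinct cosets of $J'$. For each $x\in O'\cap J$, some $xh_\nu$ avoids the $q$ cosets. Thus $O'\cap J$ is covered by finitely many cosets of the other subgroups, contradicting minimality.
\end{proof}

\section{Adding formulas of the field language}\label{sec-field}

We keep $\cB=(\cR,\Delta)$ and $\Gamma$ as in Section \ref{sec-group}. For a field $\KK_0\subseteq\CC$ and a finite dimensional $\QQ$-subspace $T$ of $\CC$, put
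\[ \delta(T)=\td\QQ(e^T)+\dim_{\KK_0}\KK_0T-\dim_\QQ T. \]

\begin{dfn}
A subfield of $\CC$ has the \emph{Schanuel property} if, for each of its finitely generated subfields $\KK_0$, the function $\delta$ is bounded below.
\end{dfn}

\begin{rem}\label{rem-SP}
The field $\QQ$ has the property trivially. Schanuel's conjecture gives $\delta\ge-\td\KK_0$, so it implies the property for all fields. Bays, Kirby and Wilkie \cite[Theorem 1.3]{BKW} prove that, if $\tau$ is outside the countable field of exponentially algebraic numbers, then every complex tuple $t$ satisfies
\[ \td(e^t/\QQ(\tau))+\dim_{\QQ(\tau)}(t/2\pi i)-\dim_\QQ(t/2\pi i)\ge0 . \]
Hence $\delta\ge-1$, and $\QQ(\tau)$ has the Schanuel property unconditionally.
\end{rem}

\begin{notation}
Let $\st\RR$ be a sufficiently saturated elementary extension of $\RR$ equipped with all relations, and let $\st X$ denote the extension of a set $X$. A set is \emph{small} if its cardinality is at most $2^{\aleph_0}$. The operator $\dcl$, and the words \emph{independent} and \emph{generic}, refer to the o-minimal structure $\cR$. An element of $\st\Sc$ is regarded as a pair of real coordinates.

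Let $G_+$ be the $K$-subspace of $\st\Rp$ spanned by $\Rp$, $\st\Delta$ and the $\Rp$-coordinates of elements of $\st\Gamma$. Let $G_\circ$ be the divisible hull in $\st\Sc$ of the group generated by $\Sc$ and the circle coordinates of elements of $\st\Gamma$. We treat $G=(G_+,G_\circ)$ as one two-sorted group, omitting $G_\circ$ in case (B3). Its subgroup of standard elements is denoted by $E_0$. A tuple $g$ from $G$ is \emph{free over} a subgroup $E$ if no nontrivial character sends $g$ into $E$.
\end{notation}

We use four known results.

\begin{fact}[Laurent \cite{L}]\label{fact-ML}
If $V$ is a proper subvariety of $(\CC^\times)^m$ and $H$ is a subgroup of finite rank, then $V\cap H$ is contained in finitely many cosets of proper subtori.
\end{fact}

\begin{fact}[{Weak CIT; \cite[Theorem 4.6]{K}}]\label{fact-CIT}
For every algebraic family $(V_p)$ of subvarieties of $(\CC^\times)^m$ there is a finite set of subtori with the following property. Let $X$ be a component of the intersection of some $V_p$ with a coset of a subtorus $T$, and suppose that
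\[ c=\dim X-(\dim V_p+\dim T-m)>0 . \]
Then $X$ lies in a coset of a member of the finite set which has codimension at least $c$.
\end{fact}

For the third result, let $q(x)=1+x^2$ in cases (B1) and (B2), and let $q(x)=(2+x^2)/(1+x^2)$ in case (B3). Then $\cR$ is generated over $\Rb$ by the smooth functions $q(x)^\tau$, with $\tau\in K$ or $\tau=i\omega$ respectively. It is model-complete in this language by \cite{M1} and \cite{Ga}. The theorem of Jones and Wilkie therefore applies, and takes the following form.

\begin{fact}[{\cite[Theorem 4.2]{JW}}]\label{fact-JW}
Let $z'$ be a tuple from $\st\RR$. Every finite tuple from $\dcl(z')$ extends to a tuple $z''$ with the following property. There is a square system of equations in the unknowns $z''$, with invertible Jacobian at $z''$, which $z''$ satisfies. The equations are rational functions over $\CC$ of the coordinates of $z=(z',z'')$ and of finitely many values $q(z_\nu)^\tau$ as above.
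\end{fact}

If $\Delta\neq\{1\}$ and $x>0$, write $\lfloor x\rfloor_\Delta$ for the largest element of $\st\Delta$ not exceeding $x$. If $\Delta=\{1\}$, put $\lfloor x\rfloor_\Delta=1$.

\begin{fact}[{\cite{vdD}, \cite[Section 8.6]{M2}}]\label{fact-QE}
The structure $\cB$ eliminates quantifiers in the language with $\lfloor\cdot\rfloor_\Delta$ and all $\cR$-definable functions and relations.
\end{fact}

We first carry the transcendence inequality over to $\st\CC$.

\begin{lem}\label{lem-uniform}
Fix $\KK_0$, and let $\Lambda\subseteq\CC$ be a finite dimensional $\QQ$-space such that $\delta(\Lambda')\ge\delta(\Lambda)$ for all finite dimensional $\Lambda'\supseteq\Lambda$. Let $t\in\st\CC^m$ be $\QQ$-linearly independent over $\st\Lambda$, and put
\[ d=\td\big(e^t/\QQ(\exp\st\Lambda)\big),\qquad f=\dim_{\KK_0}(t/\KK_0\st\Lambda). \]
Then $d+f\ge m$.
\end{lem}

\begin{proof}
Suppose that $d+f<m$. There are an algebraic family $(V_p)$ defined over $\QQ$ and a matrix $A$ over $\KK_0$, with kernel $U\subseteq\CC^m$ of dimension $f$, such that $t$ satisfies the nonstandard version of the following condition:
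\begin{itemize}
\item[($\dagger$)] the entries of $Au$ lie in $\KK_0\Lambda$, and $e^u\in V_p$ for some tuple $p$ from $e^\Lambda$ with $\dim V_p\le d$.
\end{itemize}
We find finitely many nonzero integer vectors $n$ such that each $u\in\CC^m$ satisfying ($\dagger$) has $n\cdot u\in\Lambda$ for one of them. By transfer, this contradicts the independence of $t$.

Fix such a $u$. Let $k$ be the algebraic closure of $\QQ(e^\Lambda)$, and let $W\subseteq V_p$ be the locus of $e^u$ over $k$. Define rational subspaces $N_1\subseteq N$ of $\CC^m$ by
\[ N=\{n\in\ZZ^m:n\cdot u\in\Lambda\}^\perp,\qquad N_1=\{n\in\ZZ^m:e^{n\cdot u}\in k\}^\perp . \]
Then $\exp N_1$ is the smallest subtorus with a coset containing $W$. For any integer matrix $B$, the hypothesis on $\Lambda$ applied to the tuple $Bu$ gives
\[ \td(e^{Bu}/k)+\dim B(U\cap N)\ge\dim BN. \]
Here we use that a linear form over $\KK_0$ vanishing on $U\cap N$ sends $u$ into $\KK_0\Lambda$. Taking for $B$ the identity, we get
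\begin{equation}\label{eq-W}
\dim W\ge\dim N-\dim(U\cap N)\ge\dim N_1-\dim(U\cap N_1).
\end{equation}
Taking $B$ with kernel $N_1$, we get $B(U\cap N)=BN$, and so
\begin{equation}\label{eq-N}
N\subseteq U+N_1 .
\end{equation}

Let $X\supseteq W$ be a component of $V_p\cap e^u\exp N_1$. By \eqref{eq-W}, the number $c$ of Fact \ref{fact-CIT} satisfies
\[ c\ge m-d-\dim(U\cap N_1)>f-\dim(U\cap N_1)\ge0 . \]
So $W$ lies in a coset of $\exp N_2$, where $N_2$ has codimension at least $c$ and belongs to a finite list of rational subspaces not depending on $u$. We have $N_1\subseteq N_2$, and hence
\[ \dim(U+N_2)-\dim N_2=f-\dim(U\cap N_2)<c . \]
Thus $U+N_2\ne\CC^m$. Choose a nonzero integer vector $n$ annihilating the largest rational subspace of $U+N_2$. It depends only on $N_2$. By \eqref{eq-N} it annihilates $N$, so $n\cdot u\in\Lambda$.
\end{proof}

\begin{thm}\label{thm-indep}
Suppose that $\KK$ has the Schanuel property. Then every tuple $g=(g_1,\dots,g_n)$ from $G$ which is free over $E_0$ is generic over $\RR$ in its ambient group.
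\end{thm}

\begin{proof}
Otherwise, after reordering, $g_1\in\dcl(g_2,\dots,g_n)$. Apply Fact \ref{fact-JW}, with $z'$ listing the real coordinates of $g_2,\dots,g_n$ and with $z''$ containing those of $g_1$. Write the function values in the system as $y_j=x_j^{\tau_j}$, where each $x_j$ is some $q(z_\nu)$. Put $s_j=\log x_j\in\st\RR$, and let $\KK_0$ be the field generated by the $\tau_j$.

Choose logarithms $t_\mu$ of the $g_\mu$, real or purely imaginary according to the sort. Since $\Gamma$ has finite rank, there is a finite dimensional $\QQ$-space $\Lambda\subseteq\CC$ with all $t_\mu\in\st\Lambda$. Enlarge $\Lambda$ so that $2\pi i\in\Lambda$ and $e^\Lambda$ contains the nonzero coefficients of the system. As $\delta$ is integer valued and bounded below, a further enlargement satisfies the hypothesis of Lemma \ref{lem-uniform}.

Put $\Lambda_0=\Lambda+2\pi i\,\st\ZZ$ and $\Lambda_1=\st\Lambda$. Both are $\QQ$-spaces, and $\Lambda_0\subseteq\Lambda_1$. For $\epsilon=0,1$, let $\Omega_\epsilon$ be the space of K\"ahler differentials of $\st\CC$ over $\QQ(\exp\Lambda_\epsilon)$, and define
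\[ \theta_\epsilon:\st\CC\otimes_\QQ(\st\CC/\Lambda_\epsilon)\to\Omega_\epsilon,\qquad a\otimes t\mapsto a\,\frac{d(e^t)}{e^t}. \]
These maps send
\[ r_j=1\otimes\tau_js_j-\tau_j\otimes s_j\qquad\text{to}\qquad \eta_j=\frac{dy_j}{y_j}-\tau_j\frac{dx_j}{x_j}. \]
Differentiate the system, and substitute $dy_j=y_j(\eta_j+\tau_j\,dx_j/x_j)$. The coefficient matrix of $dz''$ is then the Jacobian. Hence, in $\Omega_0$, every $dz_\nu$ lies in the span of $dg_2,\dots,dg_n$ and the $\eta_j$. In particular there are $a_\mu,b_j\in\st\CC$ such that $\theta_0(\xi)=0$, where
\[ \xi=1\otimes t_1-\sum_{\mu\ge2}a_\mu\otimes t_\mu-\sum_jb_jr_j . \]
We show that $\xi=0$, and then that this is impossible.

Let $T$ be the $\QQ$-span of all $s_j$ and $\tau_js_j$ in $\st\CC/\Lambda_1$. Let $m,d,f$ be the numbers attached in Lemma \ref{lem-uniform} to a basis of $T$. The $r_j$ lie in the kernel of the multiplication map $\KK_0\otimes T\to\st\CC/\KK_0\Lambda_1$. Their span $R$ in $\st\CC\otimes T$ therefore has dimension at most $m-f\le d$. In $\Omega_1$ all $dg_\mu$ vanish, so $\theta_1(R)$ contains every $dz_\nu$, and hence every $dx_j$ and $dy_j$. Thus $\dim\theta_1(R)\ge d$, and $\theta_1$ is injective on $R$. Since $\sum b_j\eta_j=0$ in $\Omega_1$, the tensor $\sum b_jr_j$ vanishes modulo $\Lambda_1$. Consequently
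\[ \xi\in\st\CC\otimes(\Lambda_1/\Lambda_0). \]
By Fact \ref{fact-ML} and transfer, elements of $\Lambda_1$ which are $\QQ$-linearly independent over $\Lambda_0$ have exponentials that are algebraically independent over $\CC$. So $\theta_0$ is injective on this subspace, and $\xi=0$.

We now construct a $\QQ$-linear map $\ell:\st\CC\to\CC$, vanishing on $\CC+2\pi i\,\st\ZZ$, such that
\[ \ell(t_1)=1,\qquad\ell(t_\mu)=0\ \ (\mu\ge2),\qquad\ell(\tau_js_j)=\tau_j\ell(s_j). \]
In cases (B1) and (B2), freeness says that the real $t_\mu$ are $K$-linearly independent over $\RR$, and that the imaginary ones are $\QQ$-linearly independent over $i\RR+2\pi i\,\st\ZZ$. So we can choose $\ell$ to be $K$-linear on the real axis and $\QQ$-linear on the imaginary axis. In case (B3) all $t_\mu$ are real, and all $s_j$ are finite. Choose $\ell$ on the real axis first, and put
\[ \ell(i\omega s+2\pi iv)=i\omega\,\ell(s)\qquad(s\in\st\RR\text{ finite},\ v\in\st\ZZ). \]
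This defines $\ell$ on the whole imaginary axis. It is well defined because $s$ is determined up to a standard number.

The map $a\otimes t\mapsto a\,\ell(t)$ sends $\xi$ to $1$. This contradicts $\xi=0$.
\end{proof}

From here through Theorem \ref{thm-core}, assume that $\KK$ has the Schanuel property and that $\Gamma$ satisfies the Kronecker condition over $\cB$. Put $\cM=(\cB,\Gamma)$.

Call a subgroup $E$ with $E_0\le E\le G$ \emph{pure} if every pp-formula over $E$ which has a solution in $\st\cA$ has a solution in $E$. A pure group is closed under $K$-powers in the first sort, and under all roots in both sorts. So, given pure groups $E\le E_1$ and finitely many elements of $E_1$, there is a tuple $g$ from $E_1$, free over $E$, such that each of these elements is $e\chi(g)$ for some $e\in E$ and some character $\chi$.

If $h$ is a tuple from $E$ free over $E_0$, and $g$ is free over $E$, then $(h,g)$ is free over $E_0$. Theorem \ref{thm-indep} therefore shows that
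\begin{equation}\label{eq-generic}
\text{a tuple from $G$ free over a pure group $E$ is generic over $E$.}
\end{equation}

\begin{dfn}
A \emph{good pair} $(E,Y)$ consists of a small pure group $E$ and a small set $Y\subseteq\st\RR$ independent over $G$, such that its \emph{field} $F=\dcl(E\cup Y)$ is closed under $\lfloor\cdot\rfloor_\Delta$.

A \emph{good map} from $(E,Y)$ to $(E',Y')$ is an $\cR$-elementary bijection $\sigma:F\to F'$ with $\sigma(E)=E'$ and $\sigma(Y)=Y'$, which preserves pp-formulas and their negations on $E$.
\end{dfn}

By \eqref{eq-generic} and the independence of $Y$, we have $F\cap G=E$. Hence good maps preserve $\Gamma$ and $\Delta$, and they are $\cB$-elementary by Fact \ref{fact-QE}. The identity of $\RR$ is a good map on $(E_0,\emptyset)$.

\begin{lem}\label{lem-models}
Let $(E,Y)$ be a good pair, and let $F_1$ be a small elementary substructure of $\st\cM$ containing its field. Then $F_1$ is the field of a good pair $(E_1,Y_1)$ with $E\le E_1$ and $Y\subseteq Y_1$.
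\end{lem}

\begin{proof}
Put $E_1=G\cap F_1$, and extend $Y$ to a $\dcl$-basis $Y_1$ of $F_1$ over $E_1$. A dependence of $Y_1$ over $G$ would be witnessed by elements of $\st\Gamma$ and $\st\Delta$. By elementarity these could be found in $F_1$, so there is no such dependence.

Likewise, if a formula \eqref{eq-pp} with some variables replaced by parameters from $E_1$ has a solution, then it has one with $\gamma$ in $E_1$. The group $E_1$ is a $K$-subspace in the first sort and is divisible in the second. Hence there is a retraction onto $E_1$ commuting with all morphisms. It carries this solution to a solution in $E_1$.
\end{proof}

The next lemma is the main step. It moves a map which respects only the base, by an arbitrarily small amount, to one which also respects $\Gamma$.

\begin{lem}[Approximation]\label{lem-approx}
Let $\sigma$ be a good map on $(E,Y)$, and let $(E_1,Y_1)$ be a good pair with $E\le E_1$ and $Y\subseteq Y_1$. Denote their fields by $F$ and $F_1$. Let $\rho:F_1\to\st\RR$ be a $\cB$-elementary extension of $\sigma$, and let $\varepsilon\in\st\RR$ be positive. Then $\sigma$ extends to a good map $\sigma_1$ on $(E_1,Y_1)$ such that $|\sigma_1(x)-\rho(x)|<\varepsilon$ for all $x\in F_1$.
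\end{lem}

\begin{proof}
We require that
\begin{itemize}
\item[(a)] $\sigma_1$ is $\cR$-elementary, extends $\sigma$, and is within $\varepsilon$ of $\rho$;
\item[(b)] $\sigma_1(Y_1)$ is independent over $G$;
\item[(c)] $\sigma_1$ preserves pp-formulas and their negations on $E_1$.
\end{itemize}
These conditions suffice. Membership in $G$ is witnessed by a pp-formula over $E_0$, so (c) makes $\sigma_1(E_1)$ a pure subgroup of $G$. Also $\lfloor x\rfloor_\Delta\in E_1$ for positive $x\in F_1$, so (a) and (c) make $\sigma_1(F_1)$ closed under $\lfloor\cdot\rfloor_\Delta$.

By saturation it is enough to satisfy a finite part of (a)--(c). Choose a tuple $g$ from $E_1$, free over $E$, and a tuple $y$ of distinct elements of $Y_1\setminus Y$, such that every element occurring in this part is an $F$-definable function of $(g,y)$ in $\cR$. For the elements of $E_1$, take these functions of the form $e\chi(g)$. We choose the image $(g',y')$ of $(g,y)$, and define the other images by applying $\sigma$ to the parameters of the functions.

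By \eqref{eq-generic}, the point $(g,y)$ is generic over $F$. So the functions are continuous near it, and the finitely many $\cR$-formulas in (a) hold in a neighbourhood of it. Since $\rho$ is elementary, this part of (a) holds whenever $(g',y')$ is close enough to $(\rho g,\rho y)$.

In $\RR$, no interval is covered by finitely many images of the countable sets $\Gamma^r\times\Delta^s$. By transfer and saturation, we can choose $y'$ arbitrarily close to $\rho y$ and independent over $G\cup\sigma(Y)$. This gives (b).

By purity, the finite part of (c) asks that $g'\in D'$, where
\[ g\in D=e\,\st H\setminus\bigcup_je_j\st H_j,\qquad D'=\sigma(e)\,\st H\setminus\bigcup_j\sigma(e_j)\st H_j . \]
Here $H,H_j$ are pp-subgroups and $e,e_j$ are tuples from $E$. It remains to show that $\rho g$ lies in the closure of $D'$.

By the Kronecker condition, $L=(\overline H)^0$ is the kernel of a surjective morphism $\pi$, and every subgroup of the pp-subgroup $Z=\pi(H)$ is definable in $\cB$. We have $\pi(g)\in\pi(e)\st Z$, and therefore $\pi(\rho g)\in\pi(\sigma e)\st Z$.

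A pp-formula over $E$ meets $\pi(e)\st Z$ either in the empty set or, by purity, in a coset $e'\,\st Z_1$ with $e'$ from $E$ and $Z_1\le Z$. As $\sigma$ is good, the corresponding formula over $\sigma(E)$ meets $\pi(\sigma e)\st Z$ in the empty set or in $\sigma(e')\,\st Z_1$, respectively. Since $Z_1$ is definable in $\cB$ and $\rho$ is $\cB$-elementary, the points $\pi(g)$ and $\pi(\rho g)$ satisfy corresponding pp-formulas. By Fact \ref{fact-BM} they satisfy corresponding $\cA$-formulas.

In particular, $\pi(g)\in\pi(D)$ gives $\pi(\rho g)\in\pi(D')$, that is, $\rho g\in D'\,\st L$. By the transfer of Lemma \ref{lem-dense}, $\rho g$ lies in the closure of $D'$.
\end{proof}

\begin{thm}\label{thm-core}
Let $\cB$ be a base whose exponent field has the Schanuel property, and let $\Gamma$ be a finite rank group satisfying the Kronecker condition over $\cB$. Then the open core of $(\cB,\Gamma)$ is $\cB$.
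\end{thm}

\begin{proof}
A good map is $\cB$-elementary, so by saturation it has a $\cB$-elementary extension to any small set. By Lemmas \ref{lem-models} and \ref{lem-approx}, it then has a good extension to any prescribed element. Inverses of good maps are good. Thus good maps form a back-and-forth system, and they are $\cM$-elementary.

Let $X\subseteq\RR^n$ be closed and definable in $\cM$. Suppose that $a\in\st X$, and that $b$ has the same $\cB$-type as $a$. Choose a small elementary substructure $F_1$ of $\st\cM$ containing $a$, and a $\cB$-elementary map $\rho$ on $F_1$ with $\rho(a)=b$. Apply Lemmas \ref{lem-models} and \ref{lem-approx} to the identity of $\RR$. For each $\varepsilon>0$ we obtain a good map $\sigma_1$ such that $\sigma_1(a)$ is within $\varepsilon$ of $b$ in every coordinate. Since $\sigma_1(a)\in\st X$ and $X$ is closed, we get $b\in\st X$.

So $\st X$ is a union of $\cB$-types. By compactness, $X$ is definable in $\cB$.
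\end{proof}

\begin{mthm}\hfil

\noindent{\rm(I)} Let $\Gamma\le\CC^\times$ have finite rank.
\begin{itemize}
\item[(1)] If $\Gamma$ is discrete and $\{z/|z|:z\in\Gamma\}$ is infinite, then $(\Rb,\Gamma)$ defines $\ZZ$.
\item[(2)] If $(\overline\Gamma)^0=S_\omega$, then the open core of $(\Rb,\Gamma)$ is $(\Rb,S_\omega)$, provided that $\QQ(i\omega)$ has the Schanuel property. This proviso holds for all but countably many $\omega$.
\item[(3)] Suppose that $\Gamma$ is not as in {\rm(1)} and that $(\overline\Gamma)^0$ is not a spiral. If $\Gamma\cap\Rp$ or $\{|z|:z\in\Gamma\}$ equals $\lambda^\ZZ$ with $\lambda>1$, then the open core is $(\Rb,\lambda^\ZZ)$. Otherwise it is $\Rb$.
\end{itemize}

\noindent{\rm(II)} Let $\Gamma$ be a finite rank subgroup of $(\CC^\times)^n$, or a finitely generated virtually abelian subgroup of $\mathrm{GL}_n(\CC)$. Suppose that $(\Rb,\Gamma)$ does not define $\ZZ$, and let $K$ be the field of exponents of its definable real power functions.
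\begin{itemize}
\item[(1)] If $K=\QQ$ and no spiral is definable, then the open core is $\Rb$ or some $(\Rb,\lambda^\ZZ)$.
\item[(2)] If $K\ne\QQ$ and $K$ has the Schanuel property, then the open core is $\RR^K$.
\item[(3)] If $S_\omega$ is definable and $\QQ(i\omega)$ has the Schanuel property, then the open core is $(\Rb,S_\omega)$.
\end{itemize}
Under Schanuel's conjecture, all of these provisos hold.
\end{mthm}

\begin{proof}
The claims about the Schanuel property are in Remark \ref{rem-SP}, and (I)(1) follows from Proposition \ref{prop-discrete}.

For (I)(2), the group $\CC^\times/S_\omega$ is compact, so $S_\omega$ has some finite index $m$ in $\overline\Gamma$. Then $S_\omega=\overline\Gamma^{[m]}$ is definable. The group $M=\{|z|:z\in\Gamma\cap S_\omega\}$ is dense in $\Rp$, and $\Gamma$ is a finite union of cosets of $\{x^{1+i\omega}:x\in M\}$. Hence $(\Rb,\Gamma)$ is $(\cB,M)$ for the base (B3). Apply Lemma \ref{lem-check}(1) and Theorem \ref{thm-core}.

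For (I)(3), take $K=\QQ$, with $\Delta=\lambda^\ZZ$ in the first case and $\Delta=\{1\}$ in the second. Then $\Delta$ is pp-definable from $\Gamma$. Each of the groups $\Gamma\cap\Rp$ and $\{|z|:z\in\Gamma\}$ is trivial, dense, or commensurable with $\Delta$. In particular $\Gamma\cap\Rp$ has regular closure. There are four possibilities for $(\overline\Gamma)^0$.
\begin{itemize}
\item If it is $\CC^\times$, then $\overline\Gamma$ is linear.
\item If it is $\Rp$, then the group of arguments of $\Gamma$ is finite.
\item If it is $\Sc$, then the group of moduli of $\Gamma$ is discrete.
\item If it is trivial, then the group of moduli is discrete, and the group of arguments is finite by assumption.
\end{itemize}
In each case $\overline\Gamma$ is regular. Apply Lemma \ref{lem-check}(2) and Theorem \ref{thm-core}.

For (II), first let $\Gamma\le(\CC^\times)^n$, and let $\cB$ be the base of $(\Rb,\Gamma)$ chosen in Section \ref{sec-closed}. In case (B3), replace $\Gamma$ by its preimage in $\Rp^{2n}$ under the map $(x,y)\mapsto xy^{i\omega}$ on each factor. This map is definable in $\cB$, so the structure is unchanged, and the rank stays finite. All pp-subgroups are definable, so their closures are regular by Lemma \ref{lem-regular}. Theorem \ref{thm-core} gives the three conclusions.

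Finally, let $\Gamma\le\mathrm{GL}_n(\CC)$ be finitely generated and virtually abelian. Its intersection with the identity component of its Zariski closure has finite index and is interdefinable with it. So we may assume that the Zariski closure is connected. It is then commutative, and hence the product of a torus and a vector group.

If the vector group were nontrivial, projecting $\Gamma$ to one of its real coordinates would give a nonzero definable finitely generated subgroup $A$ of $(\RR,+)$. The ring $\{r\in\RR:rA\subseteq A\}$ is finitely generated as a group, so its fraction field would be a definable number field. By J.~Robinson's theorem \cite{R}, every number field defines $\ZZ$, a contradiction. Thus $\Gamma$ is conjugate to a group of diagonal matrices, and the previous case applies.
\end{proof}

\section{Concluding remarks}

\subsection{The case of algebraic numbers}
Let $\Gamma\le\CC^\times$ be a finitely generated group of algebraic numbers, and suppose that $(\overline\Gamma)^0=S_\omega$. Then $\Gamma$ has rank at least two. If its rank were at least three, there would be $\QQ$-linearly independent reals $t_1,t_2,t_3$ with all $e^{t_j}$ and $e^{i\omega t_j}$ algebraic. This contradicts the six exponentials theorem \cite{La}. Hence part (I) is unconditional for finitely generated groups of algebraic numbers of any rank other than two. In rank two, the four exponentials conjecture would exclude the spiral.

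For example, the group $\langle2+i\rangle$ defines $\ZZ$. By unique factorization in $\ZZ[i]$, the larger group $\langle2,\,2+i,\,3+2i\rangle$ has rank three and meets $\Rp$ in $2^\ZZ$, so it gives the open core $(\Rb,2^\ZZ)$. Similarly, every closed set definable from $\langle2+i,\,3+2i,\,4+i\rangle$ is semialgebraic.

\subsection{On semialgebraic open cores}
In every dimension, the absence of new closed sets can be tested on subgroups, with no transcendence hypothesis.

\begin{cor}
Let $\Gamma\le(\CC^\times)^n$ have finite rank. The open core of $(\Rb,\Gamma)$ is $\Rb$ if and only if $\Gamma^r\cap T$ has semialgebraic closure for every $r$ and every semialgebraic subgroup $T$ of $(\CC^\times)^{nr}$.
\end{cor}

\begin{proof}
Necessity is clear. Conversely, Lemma \ref{lem-regular} applied to $\Rb$ shows that these closures are regular over the base $\Rb$. Now use Lemma \ref{lem-test} and Theorem \ref{thm-core}.
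\end{proof}

\subsection{The remaining spirals}
The Schanuel property was used only to prove Theorem \ref{thm-indep}. For a spiral, the conclusion of that theorem would follow by transfer from a positive answer to the question below. Such an answer would therefore make part (I) unconditional in all cases.

\vspace*{6pt}
\noindent\textbf{Question.} Let $\cR$ be as in (B3), with $\omega\neq0$ arbitrary. Let $X\subseteq\Rp^k$ be definable in $\cR$ with empty interior, and let $H\le\Rp^k$ have finite rank. Is $X\cap H$ contained in finitely many cosets of proper algebraic subgroups?

\end{document}
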